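\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
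\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CR}{\mathrm{CR}^{\wedge,\varphi}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OA}{\mathbf{OA}}
\newcommand{\OB}{\mathbf{OB}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\fkN}{\mathfrak{N}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\fkY}{\mathfrak{Y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calOE}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\calOEL}{\mathcal{O}_{\mathcal{E},L}}

\begin{document}

\title[The prismatic classification of crystalline local systems]
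{A direct proof of the prismatic classification of crystalline $\Z_p$-local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du--Liu--Moon--Shimizu and Guo--Reinecke which classifies crystalline $\Z_p$-local systems on the generic fiber of a smooth $p$-adic formal scheme by prismatic $F$-crystals. The Breuil--Kisin module is written down as an intersection, and its elements are found by expanding the vectors of the representation in a topological basis of $A_{\mathrm{inf}}$. The proof is uniform in $p$. It uses no slope theory and does not assume the case of a discrete valuation ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\calO_K$ of characteristic zero whose residue field $k$ is perfect of characteristic $p$. By a theorem of Bhatt and Scholze \cite{BS23}, lattices in crystalline representations of $K$ correspond to $F$-crystals of vector bundles on the absolute prismatic site of $\calO_K$. Du, Liu, Moon and Shimizu \cite{DLMS} and, independently, Guo and Reinecke \cite{GR} carried this over to smooth $p$-adic formal schemes over $\calO_K$, where one has to allow sheaves that are not locally free. The purpose of this article is to give a simpler proof of their theorem.

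We state the affine case first. Call a ring $R$ \emph{small} if $R=R_0\otimes_{W(k)}\calO_K$, where $R_0$ is connected and is the $p$-adic completion of an \'etale $W(k)[T_1^{\pm1},\ldots,T_d^{\pm1}]$-algebra. Let $\pi$ be a uniformizer of $\calO_K$ with Eisenstein polynomial $E(u)$, let $(\fkS=R_0[\![u]\!],(E))$ be the Breuil--Kisin prism, and put $\calOE=\fkS[1/E]^\wedge_p$.

\begin{defn}[{\cite[Def.~1.1]{DLMS}}]\label{defn:crystal}
A \emph{completed prismatic $F$-crystal} on $R$ is a sheaf $\calF$ of $\calO_\Prism$-modules on $R_\Prism$ with a $\varphi$-semilinear endomorphism, subject to three conditions.
\begin{enumerate}
\item Each value $\calF(B)=\calF(B,I)$ is a finitely generated, classically $(p,I)$-complete $B$-module, and $B'\cotimes_B\calF(B)\cong\calF(B')$ for every map $B\to B'$.
\item The $\fkS$-module $\fkM=\calF(\fkS)$ is torsion free, $\calOE\otimes_\fkS\fkM$ is projective, and $E$ acts injectively on $\fkM/p$ (equivalently, $\fkM=\fkM[1/p]\cap(\calOE\otimes_\fkS\fkM)$).
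\item For some $r\geq0$, the element $E^r$ annihilates the cokernel of $\varphi^*\fkM\to\fkM$.
\end{enumerate}
These form a category $\CR(R_\Prism)$, and fixing $r$ in (iii) gives the full subcategory $\CR_{[0,r]}(R_\Prism)$.
\end{defn}

Let $\calG_R$ be the \'etale fundamental group of $R[1/p]$, and let $\calO_L$ be the completion of the localization $R_{(\pi)}$. We prove the following two results, which are \cite[Thm.~1.2, 1.3]{DLMS} together with the refinements in \cite[\S~3.4]{DLMS}.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $R$ be a small ring, or the ring $\calO_L$ attached to one. For every $r\geq0$, the \'etale realization is an anti-equivalence
\[
T\colon\CR_{[0,r]}(R_\Prism)\xrightarrow{\ \cong\ }\mathrm{Rep}^{\cris}_{\Z_p,[0,r]}(\calG_R)
\]
onto the category of crystalline $\Z_p$-representations with Hodge--Tate weights in $[0,r]$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:global}]
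For every smooth $p$-adic formal scheme $\fkX$ over $\calO_K$, the \'etale realization is an anti-equivalence, functorial in $\fkX$, from completed prismatic $F$-crystals on $\fkX$ to crystalline $\Z_p$-local systems on $\fkX_\eta$ with non-negative Hodge--Tate weights.
\end{thm}

The difficulty lies in essential surjectivity. The proofs in \cite{BS23,DLMS,GR} first build an integral module by a deep theorem, and then equip it with a descent datum. In \cite{DLMS}, the module comes from Brinon and Trihan's extension \cite{BT} of Kisin's theory \cite{Kis}, hence from Kedlaya's slope filtrations \cite{Ked04}. The descent datum is the Taylor series of a connection over Breuil's ring, and $p=2$ needs a separate argument. In \cite{GR}, vector bundles are glued on the adic spectra of perfect prisms, algebraized by \cite{Ked20}, and descended with the Beilinson fiber square \cite{AMMN}. Over $\calO_K$, Du--Liu \cite{DL} and Pham \cite{Pham} replaced the fiber square by an elementary estimate, but they still rely on slopes. More recently, Guo \cite[\S~1.2, Cor.~6.27]{Guo} described the inverse functor by a period sheaf and extended the equivalence to regular formal schemes. His work uses the Nygaard filtration and finiteness theorems of Tate--Sen and Liu--Zhu.

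None of these constructions is needed below. Apart from standard algebra, our inputs are the foundations on which the statement itself rests: basic facts on prisms and period rings, and the equivalence between Laurent $F$-crystals and local systems. They are listed in \S~\ref{sec:review}.

Let us explain the construction. Let $C$ be a completed algebraic closure of $L$, and put $A=A_{\mathrm{inf}}(\calO_C)$ and $\nu=[\varepsilon^{1/p}]-1$. We choose $\pi$ so that $E'(0)\neq0$, which is always possible. A $\Z_p$-representation $\Lambda$ of $\calG_R$ corresponds to a Laurent $F$-crystal $\calM$. When $\Lambda$ is crystalline, we show that the value at $\fkS$ of the required crystal is
\begin{equation}\label{eq:formula}
\fkM=\calM(\fkS)\cap\bigl(A[1/\nu]\otimes_{\Z_p}\Lambda\bigr)\subset\calM(A).
\end{equation}
There are four steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The choice of $\pi$ forces $\calOE\cap A[1/\nu]=\fkS$ (Lemma~\ref{lem:poles}). So the modules \eqref{eq:formula} for $\Lambda$ and $\Lambda^\vee$ pair into $\fkS$, and they cannot be too large.
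\item Over the self-product of $A$, the descent datum of $\calM$ is a Frobenius-invariant matrix. Writing it in terms of crystalline periods, we see that its only denominators are the two copies of $\nu$ (Proposition~\ref{prop:bounded}).
\item The ring $A$ has a topological basis over the Breuil--Kisin prism $\fkS_L$ of $\calO_L$. For $v\in\Lambda$ and large $N$, step (2) shows that the coordinates of $\nu^Nv$ lie in the intersection \eqref{eq:formula} formed over $\fkS_L$. So this intersection is not too small, and duality shows that it has finite $E$-height (Proposition~\ref{prop:CDVR}). This step replaces slope theory.
\item A lifting argument over the perfection of $\fkS$ passes from $\fkS_L$ to $\fkS$ (Proposition~\ref{prop:spread}). By (1) and (2), the descent datum of $\calM$ preserves $\fkM$.
\end{enumerate}
In particular, we reprove the theorem of Bhatt and Scholze, and Kisin's theorem that crystalline representations have finite $E$-height. Since step (2) only involves the restriction of $\Lambda$ to $L$, we also recover Tsuji's purity theorem (see \cite{Moon}): $\Lambda$ is crystalline as soon as this restriction is.

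\begin{rem}
Several ideas are borrowed, although we prove all the resulting lemmas. The comparison of crystalline and \'etale descent data over the self-product of $A$ goes back to \cite[\S~6]{BS23}. Lemma~\ref{lem:contraction} is essentially the rank one case of Pham's form \cite[\S~1.1]{Pham} of the estimate in \cite[\S~2.2]{DL}. Intersecting with a Breuil--Kisin module over $\fkS_L$ is the method of \cite[\S~4.4]{DLMS}, and statements like Proposition~\ref{prop:spread} appear there and in \cite{Moon} and \cite[\S~1.3]{Guo}. Lemma~\ref{lem:poles} is close in spirit to the orthogonality of the Kummer and cyclotomic towers used in \cite[\S~7]{BS23}, and \eqref{eq:formula} should be compared with the formula in \cite[\S~1.2]{Guo}. The proof that $T(\calF)$ is crystalline is the usual one, as in \cite[Prop.~5.3]{BS23} and \cite[\S~3.4]{DLMS}. What is new, to our knowledge, is to bound the descent datum before any integral module exists, and then to extract the module from that bound by steps (1) and (3).
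\end{rem}

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:review} collects the facts that we quote. In Section~\ref{sec:crystals}, we describe crystals by descent data, prove the main theorem except for essential surjectivity, and deduce the global statement from the affine one. Section~\ref{sec:surj} proves essential surjectivity.

\medskip
\noindent\textbf{Notation and conventions.}
We write $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$. Prisms are bounded and are denoted by their underlying rings, and maps of prisms go in the direction of ring maps. The symbol $\cotimes$ and the phrase ``completely flat'' refer to the ideal $(p,I)$. All $\Z_p$-representations are finite free, and $\Z_p(1)$ has Hodge--Tate weight one. The pairing of a module with its dual is written $\langle\ ,\ \rangle$.

\section{Review of crystalline representations and prisms}\label{sec:review}

\subsection{Base ring}\label{sec:base}

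Except in \S~\ref{sec:global}, the ring $R$ is either small or equal to the ring $\calO_L$ of a small ring. We have $\calO_L=\calO_{L_0}\otimes_W\calO_K$, where $\calO_{L_0}$ is the completion of $(R_0)_{(p)}$; when $R=\calO_L$, we set $R_0=\calO_{L_0}$. The rings $R$, $R_0$ and $R_0/p$ are regular domains, and $R/p\to\calO_L/p$ is flat and injective.

Put $\fkS=R_0[\![u]\!]$ and $\fkS_L=\calO_{L_0}[\![u]\!]$, with $\varphi(T_i)=T_i^p$ and $\varphi(u)=u^p$. Let $\calOE$ and $\calOEL$ be the $p$-adic completions of $\fkS[1/u]$ and $\fkS_L[1/u]$. On each of these four rings $\varphi$ is finite free, with basis
\begin{equation}\label{eq:monomials}
u^{a_0}T_1^{a_1}\cdots T_d^{a_d}\qquad(0\leq a_i<p).
\end{equation}

Let $\Rbar\subset\calO_{\overline L}$ be the union of the finite $R$-subalgebras that are \'etale after inverting $p$, so that $\calG_R=\Gal(\Rbar[1/p]/R[1/p])$. Put $G_L=\Gal(\overline L/L)$, let $C$ be the completion of $\overline L$, and set
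\[
\Abar=W(\Rbar^\flat),\qquad A=W(\calO_C^\flat).
\]
These are perfect prisms over $R$, with ideal $\Ker\theta$. Compatible $p$-power roots of $\pi$ and of the $T_i$ give compatible maps of prisms $\fkS\to\Abar\to A$ and $\fkS\to\fkS_L\to A$, with $u\mapsto[\pi^\flat]$ and $T_i\mapsto[T_i^\flat]$. For a compatible system $\varepsilon=(1,\zeta_p,\ldots)$ of primitive roots of unity, put
\[
\nu=[\varepsilon^{1/p}]-1,\qquad \mu=\varphi(\nu)=\xi\nu .
\]
Both $\xi$ and $E$ generate $\Ker\theta$, and $\theta(\nu)=\zeta_p-1$.

\subsection{Crystalline representations}\label{sec:cris}

The following facts are in \cite[Chap.~5, 6, 8]{Bri08} and, for $\calO_L$, in \cite[\S\S~2--3]{Bri06}.

The ring $\OA_\cris(\Rbar)$ is the $p$-completed divided power envelope of $R_0\otimes_W\Abar$ along the kernel of $\theta\colon R_0\otimes_W\Abar\to\Rbar^\wedge$. It is $p$-torsion free and has commuting actions of $\calG_R$ and of a Frobenius lift $\varphi$. The elements $\varphi(\xi)/p$ and $t/\mu$ are units in it, where $t=\log[\varepsilon]$. The ring $\OB_\cris(\Rbar)=\OA_\cris(\Rbar)[1/p\mu]$ has $\calG_R$-invariants $R_0[1/p]$. A $\Q_p$-representation $V$, or a lattice in it, is \emph{crystalline} if there is an equivariant isomorphism
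\[
\OB_\cris(\Rbar)\otimes_{R_0[1/p]}D\cong\OB_\cris(\Rbar)\otimes_{\Q_p}V
\]
for some finite projective $R_0[1/p]$-module $D$ with trivial action. Then $D=D_\cris(V)$ is the module of invariants of the right side. By base change, $V|_{G_L}$ is crystalline with $D_\cris(V|_{G_L})=L_0\otimes D$, and it has the same Hodge--Tate weights as $V$.

Period rings without an argument will be those of $\calO_L$. The ring $\OB_\dR^+$ is obtained from $\calO_{L_0}\otimes_WA$ by completing along $(p,\Ker\theta)$, inverting $p$, and completing along $\Ker\theta$. It equals $\B_\dR^+[\![X_1,\ldots,X_d]\!]$, where $X_i=T_i\otimes1-1\otimes[T_i^\flat]$, and it contains $\OA_\cris$ and $L$. The ring $\OB_\dR=\OB_\dR^+[1/t]$ is filtered by $\Fil^h=t^h\,\OB_\dR^+[X_1/t,\ldots,X_d/t]$. Multiplication $\calO_{L_0}\otimes_WA\to A$ induces the map
\[
\pr\colon\OB_\dR\to\B_\dR,\qquad X_i\mapsto0,
\]
which sends $\Fil^0$ to $\B_\dR^+$.

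For a crystalline representation $V$ of $G_L$, the comparison isomorphism
\[
\OB_\dR\otimes_L(L\otimes_{L_0}D_\cris(V))\cong\OB_\dR\otimes_{\Q_p}V
\]
identifies the filtrations. We use it in matrix form. Let $\mathbf v$ be a basis of $V$, written as a row, and let $g(\mathbf v)=\mathbf v\rho(g)$ for $g\in G_L$. Let $\mathbf vY$ be a basis of $D_\cris(V)$, so that $Y\in\GL_n(\OB_\cris)$. Then
\begin{equation}\label{eq:period}
g(Y)=\rho(g)^{-1}Y,\qquad\varphi(Y)=Y\Phi,\qquad Y=U\diag(t^{h_1},\ldots,t^{h_n})H,
\end{equation}
where $\Phi\in\GL_n(L_0)$, $U\in\GL_n(\Fil^0\OB_\dR)$, $H\in\GL_n(L)$, and $h_1,\ldots,h_n$ are the Hodge--Tate weights of $V^\vee$. Here $H$ is chosen so that the basis $\mathbf vYH^{-1}$ is adapted to the filtration.

\subsection{The absolute prismatic site}\label{sec:site}

For a prism $(B,I)$ over $R$, put $B_\et=B[1/I]^\wedge_p$. Thus $\fkS_\et=\calOE$ and $A_\et=W(C^\flat)$, and $\nu$ is a unit in $\Abar_\et$. We write $B\amalg B'$ for the coproduct of two prisms over $R$, that is, their product in the site. We quote four facts.

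\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If $B\to B'$ is completely flat and $B\to B''$ is any map of prisms, then their pushout is $B'\cotimes_BB''$, and it is completely flat over $B''$ \cite[Lem.~3.7, proof of Cor.~3.12]{BS22}.
\item\label{P2} For every $B\in R_\Prism$, the coproduct $\fkS\amalg B$ exists and is completely faithfully flat over $B$. It is a prismatic envelope as in \cite[Prop.~3.13]{BS22}; see \cite[Ex.~2.6]{BS23} and \cite[\S~4.1]{DL}.
\item\label{P3} As $\fkS$ is noetherian, a completely (faithfully) flat prism $B$ over $\fkS$ is (faithfully) flat, and $B\otimes_\fkS M$ is complete for every finite $\fkS$-module $M$ \cite[Tag 0912]{Stacks}.
\item\label{P4} A \emph{Laurent $F$-crystal} $\calM$ assigns to each $B$ a finite projective $B_\et$-module with an isomorphism $\varphi^*\calM(B)\cong\calM(B)$, compatibly with base change. Such objects satisfy flat descent, and they are equivalent to $\Z_p$-local systems on the generic fiber, functorially in the formal scheme \cite[Prop.~2.7, Cor.~3.8]{BS23}. Over $R$, the corresponding representation is $\Lambda=\calM(\Abar)^{\varphi=1}$, and $\calM(\Abar)=\Abar_\et\otimes_{\Z_p}\Lambda$.
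\end{enumerate}

We put $B^{(1)}=B\amalg B$ and $B^{(2)}=B\amalg B\amalg B$, and we write $p_1,p_2\colon B\to B^{(1)}$ for the two maps.

A prism $B$ over $\fkS$ is \emph{transversal} if $B/E$ is $p$-torsion free. Examples are $\fkS$, $\fkS_L$, $\Abar$, $A$, and any prism that is completely flat over a transversal one.

\begin{lem}\label{lem:intersection}
Let $B$ be a transversal prism over $\fkS$.
\begin{enumerate}
\item The ring $B_\et$ is $p$-torsion free and contains $B$, and $B_\et\cap B[1/p]=B$.
\item If a map $B\to B'$ of transversal prisms is injective modulo $(p,E)$, then $B_\et\subset B'_\et$ and $B_\et\cap B'=B$.
\end{enumerate}
In particular, $\calOE\subset\calOEL\subset A_\et$ and $\calOE\cap\fkS_L=\fkS$.
\end{lem}

\begin{proof}
The sequence $(E,p)$ is regular and $B$ is $E$-adically separated, so $(p,E)$ is regular too. Hence each $B/p^m$ is $E$-torsion free and $E$-adically complete, which gives (i). In (ii), d\'evissage shows that $B/(p^m,E^c)\to B'/(p^m,E^c)$ is injective for all $m$ and $c$. This gives both claims modulo $p^m$, and we pass to the limit.
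\end{proof}

\begin{lem}\label{lem:coordinates}
A transversal prism $B$ over $\fkS_L$ is the $(p,u)$-adic completion of a free $\fkS_L$-module; in particular, it is completely flat. Let $\lambda_i\colon B_\et\to\calOEL$ be the maps induced by the coordinates $B\to\fkS_L$. An element $x\in B_\et$ lies in $B$ (resp.~$pB_\et$) if and only if every $\lambda_i(x)$ lies in $\fkS_L$ (resp.~$p\calOEL$).
\end{lem}

\begin{proof}
Lift a basis of $B/(p,u)$ over the field $\fkS_L/(p,u)$ to elements $b_i\in B$. Since $(p,u)$ is a regular sequence in $B$, the map $\bigoplus_i\fkS_Lb_i\to B$ is bijective on $(p,u)$-adic graded pieces, hence on completions. Thus an element of $B/p^m$ is divisible by $u^c$ if and only if all its coordinates are. As $B_\et/p^m=(B/p^m)[1/u]$ and $B/p$ is $u$-adically separated, both criteria follow.
\end{proof}

If $B'$ is another prism over $\fkS_L$, then $\lambda_i\otimes1\colon B\cotimes_{\fkS_L}B'\to B'$ extends in the same way to a $B'_\et$-linear map $(B\cotimes_{\fkS_L}B')_\et\to B'_\et$.

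\section{Completed prismatic \texorpdfstring{$F$}{F}-crystals and their \'etale realization}\label{sec:crystals}

In \S~\ref{sec:kisin} and \S~\ref{sec:descent}, we translate Definition~\ref{defn:crystal} into the language of descent data. In \S~\ref{sec:realization}, we state the main theorem and prove its first part. The global case is treated in \S~\ref{sec:global}.

\subsection{Kisin modules}\label{sec:kisin}

In order to have duals, we drop the effectivity of Frobenius.

\begin{defn}
A \emph{Kisin module} is a finite torsion free $\fkS$-module $\fkM$ with an isomorphism $\varphi^*\fkM[1/E]\cong\fkM[1/E]$, such that $\fkM_\et\coloneqq\calOE\otimes_\fkS\fkM$ is projective and $E$ acts injectively on $\fkM/p$. We view $\fkM$ and $\varphi^*\fkM$ as submodules of $\fkM_\et$, and we say that $\fkM$ has \emph{height in $[0,r]$} if $E^r\fkM\subset\varphi^*\fkM\subset\fkM$.
\end{defn}

Since $\varphi$ and $\fkS\to\calOE$ are flat, the dual $\fkM^\vee=\mathrm{Hom}_\fkS(\fkM,\fkS)$ is again a Kisin module. Conditions (ii) and (iii) of Definition~\ref{defn:crystal} say exactly that $\fkM$ is a Kisin module of height in $[0,r]$. Indeed, the map $\varphi^*\fkM\to\fkM$ there is generically surjective between torsion free modules of equal rank, hence injective.

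The next result is essentially \cite[Prop.~4.13]{DLMS}. As there and in \cite[Prop.~4.3]{BMS}, we follow a Fitting ideal under Frobenius. The argument is short because its zero locus is affinoid.

\begin{prop}\label{prop:projective}
A Kisin module $\fkM$ is locally free outside $V(p,E)$, and it is reflexive.
\end{prop}

\begin{proof}
Let $n$ be the rank of $\fkM$ and let $J$ be its $n$-th Fitting ideal. Then $V(J)$ is the locus where $\fkM$ is not locally free. It has codimension at least two, since $\fkM$ is torsion free and $\fkS$ is regular. Since $\fkM_\et$ is projective, $u^c\in J+p\fkS$ for some $c\geq1$. For the first claim it therefore suffices to show that $Q=(\fkS/J)[1/p]$ is zero. This is clear if $R=\calO_L$, so let $R$ be small.

The ring $\fkS/J$ is finite over $R_0$, so $Q$ is an affinoid $K_0$-algebra. Let $Z$ be its set of maximal ideals; we have $|u(z)|^c\leq|p|$ on $Z$. The finite map $\varphi$ acts surjectively on the points $z$ of $\operatorname{Spec}\fkS[1/p]$ with residue field finite over $K_0$, and $|u(\varphi(z))|=|u(z)|^p$. Fitting ideals commute with base change, so $J$ and $\varphi(J)$ generate the same ideal of $\fkS[1/E]$. Hence
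\[
z\in Z\iff\varphi(z)\in Z\qquad\text{whenever }E(z)\neq0 .
\]
If $E$ vanished at some $z\in Z$, then successive preimages of $z$ would have $|u|=|\pi|^{1/p^m}$ and would all lie in $Z$, contrary to the bound on $|u|$. So $\varphi(Z)\subset Z$. If $Z$ is non-empty, it follows that $\inf_Z|u|=0$. Then $u$ is not a unit of $Q$, that is, $Q/u\neq0$.

Write $Q/u=(R_0/J_0)[1/p]$, with $R_0/J_0$ being $p$-torsion free. We have $J_0\neq0$ because $V(J)$ does not contain the divisor $V(u)$. Since $E(0)$ is invertible in $R_0[1/p]$, the ideals $J_0$ and $\varphi(J_0)R_0$ agree after inverting $p$. They are then equal, because $R_0/\varphi(J_0)R_0$ is $p$-torsion free by flatness of $\varphi$. So the image of $J_0$ in the noetherian domain $R_0/p$ is a non-zero ideal contained in its own $p$-th power, hence the unit ideal. Thus $J_0=R_0$ and $Q/u=0$. We conclude that $Q=0$.

Finally, $\fkM^{\vee\vee}\subset\fkM[1/p]\cap\fkM[1/E]$ by the first claim, and this intersection is $\fkM$ because $E$ acts injectively on $\fkM/p$.
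\end{proof}

\begin{lem}\label{lem:test}
Let $\fkM$ be a Kisin module and let $B$ be a flat prism over $\fkS$. Then $B\otimes_\fkS\fkM\to B_\et\otimes_\fkS\fkM$ is injective, with image $\{z\mid\langle z,\fkM^\vee\rangle\subset B\}$.
\end{lem}

\begin{proof}
Dualizing a presentation of $\fkM^\vee$ gives an exact sequence $0\to\fkM\to\fkS^a\to\fkS^b$, which stays exact over $B$. Its first map is split injective over $\calOE$, hence injective over $B_\et$. Since $B\subset B_\et$, we find that $B\otimes_\fkS\fkM$ is the intersection of $B_\et\otimes_\fkS\fkM$ with $B^a$ in $B_\et^a$.
\end{proof}

\subsection{Descent data}\label{sec:descent}

Let $\DD$ be the category of pairs $(\fkM,f)$, where $\fkM$ is a Kisin module and $f\colon p_1^*\fkM\cong p_2^*\fkM$ is a Frobenius-compatible isomorphism over $\fkS^{(1)}$ satisfying the cocycle condition over $\fkS^{(2)}$. Let $\DD_{[0,r]}$ consist of the pairs of height in $[0,r]$.

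If a prism $B$ admits a map from $\fkS$, we put $\fkM(B)=B\otimes_\fkS\fkM$. The datum $f$ makes this module independent of the map and functorial in $B$. By \ref{P2} and \ref{P4}, the pair $(\fkM_\et,f)$ defines a Laurent $F$-crystal $\calM$, and hence a representation $\Lambda(\fkM,f)$ of $\calG_R$.

\begin{prop}\label{prop:descent}
Evaluation at $\fkS$ is an equivalence $\CR_{[0,r]}(R_\Prism)\cong\DD_{[0,r]}$. The Laurent $F$-crystal attached to $\calF$ is the sheafification $\calF_\et$ of $B\mapsto\calF(B)[1/I]^\wedge_p$. The category $\CR_{[0,r]}(R_\Prism)$ does not depend on $\pi$, $R_0$ or the $T_i$.
\end{prop}

\begin{proof}
Take $(\fkM,f)\in\DD_{[0,r]}$ and $B\in R_\Prism$. The module $\fkM(\fkS\amalg B)$ has a descent datum relative to $B\to\fkS\amalg B$. By \ref{P1}, \ref{P2} and classical faithfully flat descent, its reduction modulo $(p,I)^m$ descends to a finite $B/(p,I)^m$-module $\calF_m(B)$ with Frobenius. These modules are compatible with change of $m$ and with base change in $B$; in particular, each $\calF_m$ is a sheaf. The limit $\calF(B)=\varprojlim_m\calF_m(B)$ is finitely generated and complete, with reductions $\calF_m(B)$ \cite[Tag 09B8]{Stacks}. So $\calF$ is a completed prismatic $F$-crystal. Conversely, the value at $\fkS$ of such a crystal carries a descent datum by \ref{P3}, and the above procedure recovers the crystal from it.

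By Proposition~\ref{prop:projective}, for large $c$ the endomorphisms $p^c$ and $E^c$ of $\fkM$ factor through finite free modules. For any prism $B$ over $\fkS$, they therefore kill the kernel of the surjection $B\otimes_\fkS\fkM\to B\cotimes_\fkS\fkM=\calF(B)$. This gives the second assertion.

Again by Proposition~\ref{prop:projective}, conditions (ii) and (iii) of Definition~\ref{defn:crystal} amount to the following: $\fkM$ is locally free outside $V(p,E)$, the sequence $(p,E)$ is regular on $\fkM$, and $E^r$ kills the cokernel of Frobenius. These properties are preserved by flat base change and detected by faithfully flat base change. If $\fkS'$ is a second Breuil--Kisin prism, then $\fkS\amalg\fkS'$ is faithfully flat over both factors by \ref{P2} and \ref{P3}. The last assertion follows.
\end{proof}

The \emph{\'etale realization} $T(\calF)$ is the dual of the representation attached to $\calF_\et$. Thus $T(\calF)=\Lambda(\fkM,f)^\vee$.

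\subsection{The main theorem in the affine case}\label{sec:realization}

By Proposition~\ref{prop:descent}, we are free to choose $\pi$. We have $E'(0)/E(0)=-\Tr_{K/K_0}(1/\pi)$. The inverses of the uniformizers form a non-empty open subset of $K$, which cannot lie in the kernel of the trace. So we may, and from now on do, impose the following condition.

\begin{assumption}\label{assumption}
The linear coefficient $E'(0)$ of $E$ is non-zero.
\end{assumption}

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item The functor $(\fkM,f)\mapsto\Lambda=\Lambda(\fkM,f)$ on $\DD$ is fully faithful, and \eqref{eq:formula} holds. The representation $\Lambda$ is crystalline, and $\fkM$ has height in $[0,r]$ if and only if $\Lambda^\vee$ has Hodge--Tate weights in $[0,r]$.
\item Every $\Z_p$-representation of $\calG_R$ whose restriction to $G_L$ is crystalline lies in the essential image of this functor.
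\end{enumerate}
Consequently, $T$ is an anti-equivalence $\CR_{[0,r]}(R_\Prism)\cong\mathrm{Rep}^\cris_{\Z_p,[0,r]}(\calG_R)$.
\end{thm}

Part (ii) is the subject of \S~\ref{sec:surj}. For part (i), we need two lemmas.

\begin{lem}\label{lem:poles}\hfill
\begin{enumerate}
\item Inside $A_\et$, we have $\calOEL\cap A[1/\nu]=\fkS_L$ and $\calOE\cap A[1/\nu]=\fkS$.
\item Let $B$ be a transversal prism over $\fkS_L$ and let $x\in B_\et$. If the image of $x$ in $(B\cotimes_{\fkS_L}A)_\et$ lies in $(B\cotimes_{\fkS_L}A)[1/\nu]$, then $x\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $N\geq0$ and put $\fka=\calOEL\cap\nu^{-N}A$. By Lemma~\ref{lem:intersection}~(i), $\fka/p$ embeds in the Laurent series field $\calOEL/p$. Its image lies in $\nu^{-N}\calO_C^\flat$, so it has bounded denominators and is a cyclic $\fkS_L/p$-module. As $\fka$ is $p$-adically separated, $\fka$ is cyclic over $\fkS_L$. It contains $1$, so Weierstrass preparation gives $\fka=F^{-1}\fkS_L$ for a distinguished polynomial $F\in\calO_{L_0}[u]$. From $\varphi(\nu)=\xi\nu$ we get $E^N\varphi(\fka)\subset\fka$. Hence $\varphi(F)$ divides $E^NF$ in $\fkS_L$, and so also in $L_0[u]$.

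Suppose that $F\neq1$. Comparing orders of vanishing at $u=0$ shows that $F(0)\neq0$. Let $G\in L_0[u]$ be a monic irreducible factor of $F$ whose roots have the largest absolute value, say $\gamma\in(0,1)$. The roots of $\varphi(G)$ have absolute value $\gamma^{1/p}>\gamma$. So $\varphi(G)$ is prime to $F$ and divides $E^N$. Since $E$ is irreducible over $L_0$, we get $\varphi(G)=E^m$ with $m\geq1$. But $\varphi(G)$ has no linear term, while $E^m$ has one by Assumption~\ref{assumption}. Therefore $\fka=\fkS_L$. The second equality follows from $\calOE\cap\fkS_L=\fkS$.

(ii) Let $\lambda_i$ be coordinates on $B$. Applying $\lambda_i\otimes1$ shows that $\lambda_i(x)\in A[1/\nu]$. So $\lambda_i(x)\in\fkS_L$ by (i), and $x\in B$ by Lemma~\ref{lem:coordinates}.
\end{proof}

\begin{rem}
Some condition on $\pi$ is needed here. If $E=u^p-p$, then $u-p=\varphi^{-1}(E)$ divides $\nu$ in $A$, so that $(u-p)^{-1}\in\calOE\cap A[1/\nu]$.
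\end{rem}

The second lemma is a variant of \cite[Lem.~4.26]{BMS}.

\begin{lem}\label{lem:periods}
Let $\calM$ be a Laurent $F$-crystal with representation $\Lambda$, and let $\fkM$ be a Kisin module with $\fkM_\et=\calM(\fkS)$. Then
\[
\fkM\subset\Abar[1/\nu]\otimes_{\Z_p}\Lambda\quad\text{and}\quad\fkM^\vee\subset\Abar[1/\nu]\otimes_{\Z_p}\Lambda^\vee .
\]
\end{lem}

\begin{proof}
By duality it suffices to prove the first inclusion. Choose $N$ with $E^N\varphi(\fkM)\subset\fkM$. Take $w\in\Lambda^\vee$, and let $\fkN\subset\Abar_\et$ be the $\Abar$-module generated by $\nu^N\langle\fkM,w\rangle$. It is finitely generated, and $\varphi(\fkN)\subset\fkN$. Modulo $p^m$, it lies in $[\pi^\flat]^{-c}\Abar$ for some $c$. Since $\fkN\subset\varphi^{-j}(\fkN)$, it then lies in $[\pi^\flat]^{-c/p^j}\Abar$ modulo $p^m$ for every $j$.

Now $\Rbar$ is a union of noetherian normal domains finite over $R$. So $\Rbar^\flat/\pi^\flat=\Rbar/\pi$ has no non-zero element killed by all the $\pi^{1/p^j}$. It follows that the Teichm\"uller coordinates of the elements of $\fkN$ lie in $\Rbar^\flat$, that is, $\fkN\subset\Abar$.
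\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)}]
By Lemma~\ref{lem:periods}, $\fkM$ is contained in the right side of \eqref{eq:formula}. If $x$ lies in the right side, the same lemma gives $\langle x,\fkM^\vee\rangle\subset\calOE\cap A[1/\nu]=\fkS$. So $x\in\fkM$ by Lemma~\ref{lem:test}, and \eqref{eq:formula} holds. Consequently, a map of representations induces a unique map of Kisin modules. It respects the descent data because $p_2^*\fkM\to\calM(\fkS^{(1)})$ is injective, again by Lemma~\ref{lem:test}. This proves full faithfulness.

Put $V=\Lambda[1/p]$. Since $\fkM[1/p]$ is projective, the two inclusions of Lemma~\ref{lem:periods} give a $\calG_R$-equivariant equality
\begin{equation}\label{eq:BKF}
\fkM(\Abar)[1/p\nu]=\Abar[1/p\nu]\otimes_{\Q_p}V .
\end{equation}

Next we use Dwork's trick. Write $O=\OA_\cris(\Rbar)$, fix $m$ with $p^{m-1}\geq e$, and regard $(O,(p))$ as a prism over $R$ through $\varphi^m\colon\Abar\to O$. Since $\Ker\theta$ has divided powers, the Frobenius of $O/p$ factors through $\theta\colon O/p\to\Rbar/p$. Hence its $m$-th power factors through $\Rbar/\pi$. It follows that the structure map $R\to O/p$ is the composite of $R\to R/\pi=R_0/p$ and $\varphi^m$. In other words, $\varphi^m\colon R_0\to O$ is a map of prisms over $R$, where $R_0$ is the prism $\fkS/u$. We obtain an equivariant isomorphism
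\[
O\otimes_{\varphi^m,\Abar}\fkM(\Abar)\cong O\otimes_{\varphi^m,R_0}\fkM(R_0).
\]
The elements $\varphi^j(\xi)$ for $j\geq1$ are units of $O[1/p]$. So after inverting $p$, the Frobenius of $\fkM$ lets us replace $\varphi^m$ by $\varphi$ on the left. This yields
\begin{equation}\label{eq:Dwork}
O[1/p]\otimes_{\Abar}\varphi^*\fkM(\Abar)\cong O\otimes_{R_0}D,
\end{equation}
where $D=R_0[1/p]\otimes_{\varphi^m,R_0}\fkM(R_0)$ is finite projective with trivial action. After inverting $\mu=\xi\nu$, the left side becomes $\OB_\cris(\Rbar)\otimes V$ by \eqref{eq:BKF}. Thus $V$ is crystalline and $D_\cris(V)=D$.

Finally, extend scalars to $\B_\dR^+$ along $\pr$. Inside $\B_\dR\otimes V$, the module $\fkM$ spans the lattice with basis $\mathbf v$ by \eqref{eq:BKF}, and $\varphi^*\fkM$ spans the lattice with basis $\mathbf v\,\pr(Y)$ by \eqref{eq:Dwork}. By \eqref{eq:period}, the relative position of these lattices is $(h_1,\ldots,h_n)$. The map $\fkS_{(E)}\to\B_\dR^+$ is a local map of discrete valuation rings sending $E$ to a uniformizer. So the inclusions $E^r\fkM\subset\varphi^*\fkM\subset\fkM$ hold at the prime $(E)$ if and only if all $h_i$ lie in $[0,r]$. They hold trivially at the other primes of height one. Since $\fkM$ and $\varphi^*\fkM$ are reflexive, the last assertion of (i) follows.
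\end{proof}

\subsection{Smooth \texorpdfstring{$p$}{p}-adic formal schemes}\label{sec:global}

Let $\fkX$ be a smooth $p$-adic formal scheme over $\calO_K$. The objects of $\CR(\fkX_\Prism)$ are the sheaves with Frobenius that satisfy Definition~\ref{defn:crystal}~(i), and that satisfy (ii) and (iii) on the members of some covering by small affine opens. Likewise, $\mathrm{Loc}^\cris_{\Z_p,\geq0}(\fkX_\eta)$ consists of the $\Z_p$-local systems that are crystalline with non-negative Hodge--Tate weights on the members of some such covering. (For the equivalent formulation with period sheaves, see \cite{TT} and \cite[App.~A]{DLMS}.) As before, $T(\calF)$ is the dual of the local system attached to $\calF_\et$.

\begin{thm}\label{thm:global}
The functor $T$ is an anti-equivalence from $\CR(\fkX_\Prism)$ to $\mathrm{Loc}^\cris_{\Z_p,\geq0}(\fkX_\eta)$, and it is functorial in $\fkX$.
\end{thm}

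\begin{proof}
The local conditions on both sides pass to smaller small affine opens, by flat base change and by functoriality of $\OB_\cris$ respectively. An open covering of $\fkX$ induces a flat cover of each prism, so the crystals of Definition~\ref{defn:crystal}~(i) glue, by descent modulo $(p,I)^m$ as in Proposition~\ref{prop:descent}. Hence both sides are stacks for the Zariski topology of $\fkX$. By Theorem~\ref{thm:main}, $T$ is a fully faithful and locally essentially surjective morphism between them. It is therefore an equivalence.

Let $\fkY\to\fkX$ be a morphism of smooth formal schemes. By the proof of Proposition~\ref{prop:descent} and flat descent, the values of $\calF$ on the Breuil--Kisin prisms of $\fkY$ are locally free outside $V(p,E)$. Their double duals inherit the descent data and define the pullback of $\calF$ in $\CR(\fkY_\Prism)$. This is the plain restriction whenever the latter lies in $\CR(\fkY_\Prism)$, for example for \'etale morphisms. Taking double duals does not change the Laurent $F$-crystal, so $T$ commutes with pullback by \ref{P4}.
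\end{proof}

\section{Kisin modules attached to crystalline representations}\label{sec:surj}

This section proves Theorem~\ref{thm:main}~(ii). We fix a $\Z_p$-representation $\Lambda$ of $\calG_R$ whose restriction to $G_L$ is crystalline, and we let $\calM$ be its Laurent $F$-crystal. Thus $\calM(A)=A_\et\otimes_{\Z_p}\Lambda$, compatibly with $\varphi$ and $G_L$. We bound the descent datum of $\calM$ in \S~\ref{sec:bounded}. We then construct the Kisin module over $\fkS_L$ in \S~\ref{sec:CDVR} and over $\fkS$ in \S~\ref{sec:spread}, and we conclude in \S~\ref{sec:end}.

\subsection{Boundedness of the \'etale descent datum}\label{sec:bounded}

For a transversal prism $B$ over $\fkS$, put
\[
B_{\max}=B[E/p]^\wedge_p,\qquad B^+=\varprojlim_m B[1/p]/E^m .
\]
For example, $A^+=\B_\dR^+$. Since $(p,E)$ is regular, $B[E/p]=B[X]/(pX-E)$, whose reduction modulo $p$ is a polynomial ring in $X$. So $p$, $X$ and $E=pX$ are nonzerodivisors in $B_{\max}$. We have $\varphi(E)=p(\delta(E)+p^{p-1}X^p)$ with $\delta(E)$ a unit, so $\varphi$ extends to $B_{\max}$ and to $B_{\max}[1/E]$. Each $B/E^m$ is $p$-torsion free and $p$-adically complete. Hence there is a natural map $\iota\colon B_{\max}\to B^+$, which we extend to localizations, and
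\begin{equation}\label{eq:divisible}
B\cap E^mB^+=E^mB .
\end{equation}

The following lemma is a form of the estimate of Du--Liu and Pham.

\begin{lem}\label{lem:contraction}
Let $y\in B_{\max}[1/E]$. Suppose that $\iota(y)\in B^+$ and that $\varphi(y)=aE^ry$ with $a\in B^\times$ and $r\geq0$. Then $y\in B[1/p]$.
\end{lem}

\begin{proof}
For $n\geq1$, let $B_n\subset B_{\max}$ be the ring of series $\sum_{i\geq0}b_i(E^n/p)^i$, where $b_i\in B$ tends to zero $p$-adically. Then $B_1=B_{\max}$. Since $\varphi(E^n/p)\in E^{pn}/p+B$, we have $\varphi(B_n)\subset B_{pn}$. We claim that for $z\in B_{\max}[1/E]$ with $\iota(z)\in B^+$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $E^sz\in B_n$ with $0\leq s<n$, then $z\in B_{n-s}$;
\item if $E^sz\in B_n[1/p]$ for some $s\geq0$, then $z\in B_n[1/p]$.
\end{enumerate}
Indeed, let $E^sz=\sum_ib_i(E^n/p)^i$ with $s\leq n$. Then $b_0\in E^sB$ by \eqref{eq:divisible}, and for $i\geq1$,
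\[
E^{-s}(E^n/p)^i=E^{s(i-1)}(E^{n-s}/p)^i=(E^{n-s}/p)(E^n/p)^{i-1}.
\]
The middle expression gives (a). The last one gives (b) for $s=1$, and hence for all $s$ by induction.

By (b), $y\in B_1[1/p]$. If $y\in B_n[1/p]$, then $E^ry=a^{-1}\varphi(y)\in B_{pn}[1/p]$, so $y\in B_{pn}[1/p]$ by (b). After multiplying $y$ by a power of $p$, we may therefore assume that $y\in B_n$ for some $n>r$. The same argument with (a) now gives $y\in B_{pn-r}$, and $pn-r>n$. So $y$ lies in every $B_n$.

Write $y\in c_n+(E^n/p)B_{\max}$ with $c_n\in B$. By \eqref{eq:divisible}, $c_{n+1}\equiv c_n$ modulo $E^nB$, so the $c_n$ converge $E$-adically to some $c\in B$. Then $y-c\in(E^n/p)B_{\max}\subset p^{n-1}B_{\max}$ for all $n$, and so $y=c$.
\end{proof}

The maps $\fkS\to\fkS_L\to A$ are completely flat. So by \ref{P1} and \ref{P2}, the coproducts $\fkS_L^{(1)}$, $A\amalg\fkS_L$ and $A^{(1)}$ exist as successive pushouts of $\fkS^{(1)}$, and they are transversal. In $A^{(1)}$, put $\nu_i=p_i(\nu)$ and $\xi_i=p_i(\xi)$; each $\xi_i$ generates the ideal of this prism. For $g\in G_L$, let $m_g\colon A^{(1)}\to A$ be the map with $m_gp_1=\mathrm{id}$ and $m_gp_2=g$.

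\begin{lem}\label{lem:points}
Let $y\in A^{(1)}_\et[1/p]$. If $\varphi(y)=y$ and $m_g(y)=0$ for all $g\in G_L$, then $y=0$.
\end{lem}

\begin{proof}
Suppose that $y\neq0$. After scaling, $y$ lies in $A^{(1)}_\et$ and has non-zero image $\bar y$ in $A^{(1)}_\et/p$, which is a Banach $C^\flat$-algebra through $p_1$. Since $\bar y^p=\bar y$, the element $\bar y^{p-1}$ is a non-zero idempotent. A non-zero Banach algebra has non-empty spectrum \cite[Thm.~1.2.1]{Ber}. So there is a bounded $C^\flat$-algebra map from $A^{(1)}_\et/p$ to a complete algebraically closed valued field $F$ that does not kill $\bar y$. It sends $A^{(1)}/p$ into $\calO_F$.

By the universal property of Witt vectors, this lifts to a $\delta$-map $\chi\colon A^{(1)}\to W(\calO_F)$. It is a map of prisms, where $W(\calO_F)$ is the perfect prism of the untilt $C'\supset C$ of $F$. The maps $\chi p_1$ and $\chi p_2$ induce two $R$-algebra maps $\calO_C\to\calO_{C'}$, and hence two continuous $L$-embeddings $C\to C'$. These differ by some $g\in G_L$. A map of perfect prisms is determined by the induced map of perfectoid rings \cite[Thm.~3.10]{BS22}, so $\chi p_2=\chi p_1g$. Thus $\chi=\chi p_1m_g$ kills $y$, which is a contradiction.
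\end{proof}

The next proposition is the only place where the crystallinity of $\Lambda|_{G_L}$ is used.

\begin{prop}\label{prop:bounded}
There is an integer $N\geq0$ such that, for the pairing between $\calM(A^{(1)})$ and its dual,
\[
\langle p_1^*(\nu^Nv),\,p_2^*(\nu^Nw)\rangle\in A^{(1)}\qquad\text{for all }v\in\Lambda\text{ and }w\in\Lambda^\vee .
\]
\end{prop}

\begin{proof}
Write $B=A^{(1)}$, viewed over $\fkS$ through $p_1$. Let $\mathbf v$ be a basis of $\Lambda$, and let $\rho$ and $Y$ be as in \eqref{eq:period}. Define $Z_\et\in\GL_n(B_\et)$ by $p_1^*\mathbf v=(p_2^*\mathbf v)Z_\et$. Then
\[
\varphi(Z_\et)=Z_\et,\qquad m_g(Z_\et)=\rho(g)^{-1}\quad(g\in G_L),
\]
and we must show that $(\nu_1\nu_2)^NZ_\et$ has entries in $B$ for some $N$. We will build a matrix with the same two properties out of $Y$.

The maps $p_1$ and $p_2$ agree modulo $E$ on $\calO_{L_0}\subset A$, and they agree on $W$ because $k$ is perfect. So for $i=1,2$ we have $\varphi$-equivariant maps
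\[
j_i\colon\calO_{L_0}\otimes_WA\to B,\qquad x\otimes a\mapsto p_1(x)p_i(a),
\]
which send $\Ker\theta$ into $EB$. The ideal $pB_{\max}$ contains $E$ and has divided powers, so $j_i$ extends to a $\varphi$-equivariant map $\OA_\cris\to B_{\max}$. By completion, it also extends to a map $\OB_\dR^+\to B^+$. These extensions are compatible with $\iota$, by $p$-adic continuity modulo each $E^m$.

The element $\nu_i$ is a unit of $B^+$, because $\nu$ is a unit of $\B_\dR^+$. So $j_i(t)$ generates $EB^+$, and $j_i(\Fil^0\OB_\dR)\subset B^+$. Moreover, $j_1$ and $j_2$ agree on $L_0$, and they agree on $L$ modulo $E$. Since $L/L_0$ is \'etale, they agree on $L$. Now put
\[
Z_\cris=j_2(Y)\,j_1(Y)^{-1}\in\GL_n\bigl(B_{\max}[1/E\nu_1\nu_2]\bigr).
\]
The matrices $\Phi$ and $H$ of \eqref{eq:period} cancel in this product. Hence $\varphi(Z_\cris)=Z_\cris$, and
\[
\iota(Z_\cris)=j_2(U)\diag\bigl((j_2(t)/j_1(t))^{h_s}\bigr)_s\,j_1(U)^{-1}\in\GL_n(B^+).
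\]
On $\OB_\dR$ we have $m_gj_1=\pr$ and $m_gj_2=\pr\circ g$. Therefore
\begin{equation}\label{eq:specialize}
m_g(\iota(Z_\cris))=\pr(g(Y))\,\pr(Y)^{-1}=\rho(g)^{-1}.
\end{equation}

For large $N$, the matrix $(\nu_1\nu_2)^NZ_\cris$ comes from a matrix $y$ over $B_{\max}[1/E]$. The equation $\varphi(y)=(\xi_1\xi_2)^Ny$ holds up to elements killed by a power of $\nu_1\nu_2$, so it holds exactly once we multiply $y$ by that power and increase $N$ accordingly. By Lemma~\ref{lem:contraction}, $y$ has entries in $B[1/p]$. We can thus regard $(\nu_1\nu_2)^{-N}y$ as a $\varphi$-invariant matrix over $B_\et[1/p]$. Its image under $m_g$ is $\rho(g)^{-1}$, by \eqref{eq:specialize} and the injectivity of $A[1/p]\to\B_\dR^+$. By Lemma~\ref{lem:points}, it equals $Z_\et$. So $(\nu_1\nu_2)^NZ_\et=y$ has entries in $B_\et\cap B[1/p]=B$.
\end{proof}

\subsection{The Kisin module in the CDVR case}\label{sec:CDVR}

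Put $M_L=\calM(\fkS_L)$, a finite free module over the discrete valuation ring $\calOEL$. Define
\[
\fkM_L=M_L\cap(A[1/\nu]\otimes_{\Z_p}\Lambda),\qquad\fkM'_L=M_L^\vee\cap(A[1/\nu]\otimes_{\Z_p}\Lambda^\vee).
\]

\begin{prop}\label{prop:CDVR}
The module $\fkM_L$ is a finite free Kisin module over $\fkS_L$, and $\calOEL\otimes_{\fkS_L}\fkM_L=M_L$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:poles}~(i), we have $\langle\fkM_L,\fkM'_L\rangle\subset\fkS_L$. To produce elements of $\fkM_L$, choose coordinates $\lambda_i$ on $A$ as in Lemma~\ref{lem:coordinates}. They induce maps $\lambda_i\colon\calM(A)=A_\et\otimes_{\calOEL}M_L\to M_L$. With $N$ as in Proposition~\ref{prop:bounded}, we claim that
\begin{equation}\label{eq:elements}
\lambda_i(\nu^Nv)\in\fkM_L\qquad\text{for all $i$ and all }v\in\Lambda .
\end{equation}
Take $w\in\Lambda^\vee$. Let $a_1,\ldots,a_n\in A_\et$ be the coefficients of $\nu^Nv$ in a basis of $M_L$, and let $b_1,\ldots,b_n\in A_\et$ be those of $\nu^Nw$ in the dual basis. The natural map $A^{(1)}\to A\cotimes_{\fkS_L}A$ sends the pairing in Proposition~\ref{prop:bounded} to $\sum_sa_s\otimes b_s$. This sum therefore lies in $A\cotimes_{\fkS_L}A$. Applying $\lambda_i\otimes1$, we get
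\[
\langle\lambda_i(\nu^Nv),\nu^Nw\rangle=\sum_s\lambda_i(a_s)b_s\in A,
\]
which proves \eqref{eq:elements}.

For $x'\in M_L^\vee$, the coordinates of $\nu^N\langle v,x'\rangle\in A_\et$ are the elements $\langle\lambda_i(\nu^Nv),x'\rangle$. So \eqref{eq:elements} and Lemma~\ref{lem:coordinates} have two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\langle\fkM_L,x'\rangle\subset p\calOEL$, then $\langle\Lambda,x'\rangle\subset pA_\et$, and so $x'\in pM_L^\vee$. Hence $\fkM_L$ contains a basis of $M_L$.
\item If $\langle\fkM_L,x'\rangle\subset\fkS_L$, then $\langle\Lambda,x'\rangle\subset\nu^{-N}A$, and so $x'\in\fkM'_L$.
\end{enumerate}
The same holds with $\Lambda$ and $\Lambda^\vee$ exchanged, as one sees by swapping the factors of $A^{(1)}$.

By (a), $\fkM'_L$ contains a basis of $M_L^\vee$, and $\fkM_L$ lies in the $\fkS_L$-span of the dual basis. So $\fkM_L$ is finite over $\fkS_L$. The map $\calOEL\otimes\fkM_L\to M_L$ is injective by flatness and surjective by (a). The same is true of $\fkM'_L$. By (b), each of the two modules is then the $\fkS_L$-dual of the other. Being reflexive over a regular local ring of dimension two, they are free.

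Finally, $\varphi(A[1/\nu])\subset A[1/\nu E]$ gives $\varphi(\fkM_L)\subset\fkM_L[1/E]$ and $\varphi(\fkM'_L)\subset\fkM'_L[1/E]$. So the matrix of $\varphi$ in a basis of $\fkM_L$ and its inverse transpose both have entries in $\fkS_L[1/E]$. This means that $\varphi^*\fkM_L[1/E]=\fkM_L[1/E]$.
\end{proof}

\subsection{The Kisin module over \texorpdfstring{$\fkS$}{S}}\label{sec:spread}

Put $M=\calM(\fkS)\subset M_L$. The module \eqref{eq:formula} is
\[
\fkM=M\cap\fkM_L .
\]
We find its elements among the vectors whose Frobenius iterates tend to zero, as in the module $D^{++}$ of \cite{Col}. Over a perfect base, such vectors lift for a formal reason.

\begin{prop}\label{prop:spread}
The module $\fkM$ is a Kisin module, and $\fkM_\et=M$.
\end{prop}

\begin{proof}
We first show that $\fkM$ generates $M$ over $\calOE$. Let $\fkS_\infty$ be the $(p,u)$-adic completion of $\varinjlim_\varphi\fkS$, and define $\fkS_{L,\infty}$ in the same way. By \eqref{eq:monomials}, these rings are completed free modules over $\fkS$ and $\fkS_L$, with the same basis of monomials having exponents in $\Z[1/p]\cap[0,1)$. Put
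\[
M_\infty=\fkS_\infty[1/u]^\wedge_p\otimes_{\calOE}M,\qquad
M_{L,\infty}=\fkS_{L,\infty}[1/u]^\wedge_p\otimes_{\calOE}M,
\]
and let $\fkN=\fkS_{L,\infty}\otimes_{\fkS_L}\fkM_L\subset M_{L,\infty}$. The coefficient of the monomial $1$ gives compatible retractions $\lambda\colon M_\infty\to M$ and $\lambda\colon M_{L,\infty}\to M_L$, with $\lambda(\fkN)=\fkM_L$. Choose $r$ with $E^r\fkM_L\subset\varphi^*\fkM_L$, and set $\psi=E^{-r}\varphi$. This operator is bijective on $M_\infty$ and on $M_{L,\infty}$, and $\psi^{-1}(\fkN)\subset\fkN$.

Let $P\subset M_\infty$ be the $\fkS_\infty$-span of a finite generating set of $M$. Give $M_\infty/p^m$ the topology defined by the images of the $u^jP$, and put
\[
\calU_m=\{x\in M_\infty/p^m\mid\psi^s(x)\to0\text{ as }s\to\infty\}.
\]
This group is stable under $\psi$ and $\psi^{-1}$, and it has three further properties.
\begin{enumerate}[label=\textup{(\alph*)}]
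\item It is open. Indeed, modulo $p^m$ we have $\psi(P)\subset u^{-c}P$ for some $c\geq0$, and then $\psi(u^jP)\subset u^{j+1}P$ for all $j>c$.
\item The reduction $\calU_{m+1}\to\calU_m$ is surjective. Indeed, its image is open by (a), so it contains $\psi^s(x)$ for any given $x\in\calU_m$ and large $s$. Being stable under $\psi^{-1}$, it contains $x$.
\item The image of $\calU_m$ in $M_{L,\infty}/p^m$ lies in $\fkN/p^m$. Indeed, the preimage of $\fkN/p^m$ in $M_\infty/p^m$ is also open and stable under $\psi^{-1}$.
\end{enumerate}
Take $x\in M/p$. By (a), $u^jx\in\calU_1$ for some $j$. By (b), it lifts to an element $\tilde x\in\varprojlim_m\calU_m\subset M_\infty$, whose image lies in $\fkN$ by (c). Then $\lambda(\tilde x)\in M\cap\fkM_L=\fkM$ reduces to $u^jx$. So $\fkM$ generates $M/p$, and hence $M$ by Nakayama's lemma.

The same argument shows that $M^\vee\cap\fkM_L^\vee$ contains generators $\ell_1,\ldots,\ell_a$ of $M^\vee$. They embed $\fkM$ in $(\calOE\cap\fkS_L)^a=\fkS^a$. So $\fkM$ is finite and torsion free, and the surjection $\calOE\otimes_\fkS\fkM\to M$ is injective by flatness. Since $\fkM_L\cap pM_L=p\fkM_L$, the module $\fkM/p$ embeds in $M/p$, and so $E$ acts injectively on it.

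By \eqref{eq:monomials}, the exact functor $\fkS\otimes_{\varphi,\fkS}-$ computes the Frobenius pullback of each of $M$, $\fkM_L$ and $M_L$ over its own ring. Hence $\varphi^*\fkM=M\cap\varphi^*\fkM_L$ inside $M_L$. Inverting $E$ gives $\varphi^*\fkM[1/E]=\fkM[1/E]$.
\end{proof}

\subsection{Proof of essential surjectivity}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)}]
By Lemma~\ref{lem:test}, $p_1^*\fkM$ and $p_2^*\fkM$ are submodules of $\calM(\fkS^{(1)})$. We claim that they are equal. By symmetry and the same lemma, it suffices to show that
\[
\kappa=\langle p_1^*x,\,p_2^*\ell\rangle\in\fkS^{(1)}_\et
\]
lies in $\fkS^{(1)}$ for all $x\in\fkM$ and $\ell\in\fkM^\vee$.

By Lemma~\ref{lem:periods}, $x\in A[1/\nu]\otimes\Lambda$ and $\ell\in A[1/\nu]\otimes\Lambda^\vee$. So Proposition~\ref{prop:bounded} shows that the image of $\kappa$ in $A^{(1)}_\et$ lies in $(\nu_1\nu_2)^{-s}A^{(1)}$ for some $s$. Put $B=A\amalg\fkS_L$, so that
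\[
A^{(1)}=B\cotimes_{\fkS_L}A,\qquad B=A\cotimes_{\fkS_L}\fkS_L^{(1)} .
\]
We remove the two denominators in turn by Lemma~\ref{lem:poles}~(ii). Applied to $B$, it shows that $\nu_1^s\kappa\in B$. Applied to $\fkS_L^{(1)}$, it then shows that $\kappa\in\fkS_L^{(1)}$. Modulo $(p,E)$, the map $\fkS^{(1)}\to\fkS_L^{(1)}$ is a composite of two flat base changes of the injection $R/p\to\calO_L/p$. Hence $\kappa\in\fkS^{(1)}$ by Lemma~\ref{lem:intersection}~(ii), and the claim is proved.

The descent datum of $\calM$ therefore restricts to an isomorphism $f\colon p_1^*\fkM\cong p_2^*\fkM$. By the injectivity in Lemma~\ref{lem:test} for $\fkS^{(1)}$ and $\fkS^{(2)}$, it inherits from $\calM$ the compatibility with Frobenius and the cocycle condition. So $(\fkM,f)$ is an object of $\DD$ with Laurent $F$-crystal $\calM$, and $\Lambda(\fkM,f)=\Lambda$.
\end{proof}

\end{document}
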